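# Variational Inference Is Consistent for the Numbers of Clusters in Nested Atoms and Dirichlet Process Mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of learning the numbers of clusters in nested data, which contain both group-level and observation-level variables. The nested atoms model (NAM) clusters both levels, places gamma priors on its concentration parameters, and is fitted by mean-field variational inference. We prove that this procedure is consistent. If the data follow a finite nested Gaussian mixture, any variational distribution within a bounded distance of the maximal evidence lower bound gives probability tending to one to the true numbers of group and observational clusters. It also attains parametric rates and reproduces the oracle distribution of the labels. Covariances are unknown, the base measures are normal-Wishart, and the components may overlap arbitrarily. The exact posterior of the same model is inconsistent for the number of observational clusters, so the approximation removes an error that exact inference retains. The same conclusions hold for the Blei–Jordan approximation to the ordinary Dirichlet process Gaussian mixture.

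## 1 Introduction

### 1.1 Motivating Question: Counting Clusters in Nested Data

Population-scale single-cell studies record a genotype for each individual and gene expression for each of that individual's cells. Chakrabarti et al. (2026) introduced the NAM to divide individuals into group clusters (GCs) and cells into observational clusters (OCs). It extends the common atoms model (CAM; Denti et al., 2023), and its computation builds on Blei and Jordan (2006) and D'Angelo and Denti (2024). On the OneK1K data it finds 6 GCs and 14 OCs.

Dirichlet process (DP) mixtures are known to overestimate such counts. Chakrabarti et al. (2026) adopt gamma priors on the concentration parameters in the hope of reducing this effect, and they leave large-sample theory open. Their counts come from a variational approximation, so a theory of the exact posterior would not settle the matter. We ask whether the variational procedure itself finds the right clusters.

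### 1.2 Literature Review on the Number of Clusters

Miller and Harrison (2013, 2014) proved that DP mixtures with fixed concentration are inconsistent for the number of clusters. Ascolani (2026) showed, for location kernels on a compact set and a large fixed concentration, that this number grows logarithmically. Ascolani et al. (2023) obtained consistency under a hyperprior for separated kernels of bounded support, and for Gaussian kernels with constant data. Their theorems do not cover data drawn from a Gaussian mixture. Other remedies change the prior (Miller and Harrison, 2018) or post-process the posterior (Guha et al., 2021).

The closest variational results concern finite mixtures. Watanabe and Watanabe (2006) bounded the optimal evidence lower bound (ELBO), and Chérief-Abdellatif and Alquier (2018) studied density estimation. Wang and Yang (2024) worked with a compact parameter space and a fixed Dirichlet prior. They proved that comparing ELBOs across separately fitted models is consistent, and that redundant weights become small when the Dirichlet parameter is small. A recent preprint (arXiv:2612.16309) studies weak limits of variational posteriors in mixtures, including their redundant components.

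Small weights do not imply empty clusters, since a weight of order $1/N$ can still attract one of $N$ observations. We are not aware of an earlier consistency theorem for the number of occupied clusters under a variational stick-breaking mixture, nested or not.

### 1.3 Major Contributions

We prove that a single overfitted variational fit of the NAM recovers both numbers of clusters, with no thresholding, merging or comparison of models. We also determine the ELBO and the log marginal likelihood up to $O_P(1)$.

The mechanism is as follows. The exact posterior spreads the logarithm of the redundant weight over a range of order $\log N$. A mean-field distribution that assigns observations to redundant clusters must instead fix that weight at one scale. It can stay close to the posterior only by leaving those clusters empty.

Several tools are borrowed. Comparing prior masses of competing configurations follows Rousseau and Mengersen (2011), Hairault et al. (2022) and Ascolani (2026). The algebraic argument in Lemma 1 follows Belkin and Sinha (2010). Transferring posterior statements through a Kullback–Leibler (KL) bound is standard (Ray and Szabó, 2022; Nguyen et al., 2026).

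Section 2 describes the model and assumptions, Section 3 states the results, and Section 4 discusses their limits. All proofs are in the Supplementary Materials.

## 2 Backgrounds

### 2.1 Truncated NAM Mixture Model

Group $j\le J$ supplies $z_j=(x_j,y_{j1},\dots,y_{jn_j})$. Put $z=(z_j)_j$, $N=\sum_jn_j$ and $[K]=\{1,\dots,K\}$. Let $f_\theta$ be the multivariate Gaussian density with mean and precision $\theta$. For truncation levels $K$ and $L$, the model is

$$
\begin{gathered}
\alpha\sim\mathrm{Gamma}(a_\alpha,b_\alpha),\qquad v_k\sim\mathrm{Beta}(1,\alpha),\qquad \pi_k=v_k\prod_{h<k}(1-v_h),\\
\beta\sim\mathrm{Gamma}(a_\beta,b_\beta),\qquad u_{lk}\sim\mathrm{Beta}(1,\beta),\qquad \omega_{lk}=u_{lk}\prod_{i<l}(1-u_{ik}),\\
S_j\sim\pi,\qquad M_{ji}\sim\omega_{S_j},\qquad x_j\sim f_{\theta^x_{S_j}},\qquad y_{ji}\sim f_{\theta^y_{M_{ji}}}.
\end{gathered}
$$

Here $k\in[K]$, $l\in[L]$, $\omega_k=(\omega_{lk})_l$, and $v_K=u_{Lk}=1$. The atoms $\theta^x_k$ and $\theta^y_l$ are independent draws from normal-Wishart laws $H^x$ and $H^y$, on spaces of dimensions $d_x$ and $d_y$. We call the indices $k$ and $l$ *slots*.

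Write $\eta$ for all parameters, including $\alpha$ and $\beta$. Let $\Pi$ be the prior, $m(z)$ the marginal likelihood, and $\Pi(\cdot\mid z)$ the posterior of $(\eta,S,M)$.

### 2.2 Mean-Field Variational Inference

Under a member $q$ of the variational family $\mathcal Q$, all labels, sticks, atoms and concentrations are independent. Their laws are categorical, beta, normal-Wishart and gamma, respectively. Put $\rho_{jk}=q(S_j=k)$ and $\xi_{jil}=q(M_{ji}=l)$. The objective is

$$\mathrm{ELBO}(q)=\log m(z)-\mathrm{KL}\{q\,\|\,\Pi(\cdot\mid z)\}.$$

The reported labels are $\hat S_j=\arg\max_k\rho_{jk}$ and $\hat M_{ji}=\arg\max_l\xi_{jil}$.

We call a measurable choice $\hat q\in\mathcal Q$ *near-optimal* if $\mathrm{ELBO}(\hat q)\ge\sup_{\mathcal Q}\mathrm{ELBO}-O_P(1)$. This includes any global maximizer. It also includes the best of several runs whenever one of them is near-optimal.

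### 2.3 Sampling Assumptions

**(A1)** The data law $P_0$, with density $p_0$, is the model above with $K_0\ge1$ GCs, $L_0\ge2$ OCs and fixed parameters $\pi^0,\omega^0,\theta^{x0},\theta^{y0}$. All these weights are positive. The atoms $\theta^{y0}_l$ are distinct, and the pairs $(\theta^{x0}_k,\omega^0_k)$ are distinct. The true labels are $S^0$ and $M^0$.

**(A2)** The levels $K>K_0$ and $L>L_0$ and all hyperparameters are fixed.

**(A3)** $n\le n_j\le Cn$ for all $j$, and $\min(J,n)/(\log N)^A\to\infty$ for every $A>0$.

Two GCs may have identical cell-type proportions and differ only in $x$. The CAM cannot distinguish such GCs. Limits below are in $P_0$-probability.

## 3 Large-Sample Properties of the Variational NAM

### 3.1 The ELBO and the Marginal Likelihood

Let $D_x=K_0d_x+K_0-1$ and $D_y=L_0d_y+K_0(L_0-1)$, and define

$$Z_N=J^{-D_x/2}N^{-D_y/2}(\log J)^{-(a_\alpha+K_0-1)}(\log N)^{-(a_\beta+K_0(L_0-1))}.$$

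**Proposition 1.** *Under (A1)–(A3), both $\log m(z)$ and $\sup_{\mathcal Q}\mathrm{ELBO}$ equal $\log p_0(z)+\log Z_N+O_P(1)$. Hence $\mathrm{KL}\{\hat q\,\|\,\Pi(\cdot\mid z)\}=O_P(1)$ for every near-optimal $\hat q$.*

The truncation levels affect only the bounded term, although the overfitted model is singular.

### 3.2 Consistency of the Two-Layered Clustering

**Theorem 1.** *Assume (A1)–(A3), and let $\hat q$ be near-optimal. After a data-dependent relabelling of the true clusters, the following hold.*

*(a) The occupied slots are exactly the first $K_0$ and the first $L_0$:*

$$\hat q\big(\{S_j\}_j=[K_0],\ \{M_{ji}\}_{j,i}=[L_0]\big)\to1 .$$

*Moreover, $\mathbb E_{\hat q}\beta=O_P(1/\log N)$.*

*(b) For every $A_N\to\infty$, with $\hat q$-probability tending to one, all $k\le K_0$ and $l\le L_0$ satisfy*

$$|\pi_k-\pi_k^0|+|\theta^x_k-\theta_k^{x0}|\le \frac{A_N}{\sqrt J},\qquad |\omega_{lk}-\omega^0_{lk}|+|\theta^y_l-\theta_l^{y0}|\le \frac{A_N}{\sqrt N}.$$

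*(c) Let $\hat q_j$ be the variational law of the whole label vector $(S_j,M_{j1},\dots,M_{jn_j})$. Let $p_0(\cdot\mid z_j)$ be the conditional law of the true labels. Then*

$$J^{-1}\sum_j\|\hat q_j-p_0(\cdot\mid z_j)\|_{TV}\to0 .$$

*If the $\omega_k^0$ are distinct, then also $\hat q(S=S^0)\to1$.*

*(d) With probability tending to one, all $\hat S_j\le K_0$ and all $\hat M_{ji}\le L_0$. These labels take exactly $K_0$ and $L_0$ values if each true cluster is somewhere the strictly most probable one.*

The condition in (d) has two parts. For each $k$, at some $x$, the index $k$ uniquely maximizes $\pi_h^0f_{\theta_h^{x0}}(x)$ among those $h$ with $\omega_h^0=\omega_k^0$. For each $l$, at some $(k,y)$, the index $l$ uniquely maximizes $\omega^0_{ik}f_{\theta_i^{y0}}(y)$ over $i$. Even the oracle rule needs such a condition to use every label.

Part (a) also gives a diagnostic. Asymptotically, an empty slot preceding an occupied one signals either a suboptimal run or a failure of the assumptions.

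### 3.3 Comparison with the Exact Posterior

The next proposition shows that Theorem 1(a) is not inherited from the posterior.

**Proposition 2.** *Under (A1)–(A3), the posterior probability of exactly $K_0$ GCs tends to one. However, for every $\varepsilon>0$ there is $c>0$ such that*

$$\liminf P_0\big\{\Pi(\text{more than }L_0\text{ OCs}\mid z)\ge c\big\}\ge1-\varepsilon .$$

The gamma priors therefore do not give consistency by themselves. They keep the KL gap bounded, and the factorization then forces the redundant clusters to be empty.

### 3.4 Dirichlet Process Mixtures

A single group without $x$ gives the setting of Blei and Jordan (2006).

**Proposition 3.** *Let $y_1,\dots,y_N$ be iid from a mixture of $L_0\ge1$ distinct Gaussians with positive weights. Fit the stick-breaking mixture with any fixed truncation $L>L_0$, any normal-Wishart base measure and any gamma prior on the concentration. Then every near-optimal $\hat q$ satisfies*

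$$\hat q(\text{exactly }L_0\text{ clusters})\to1,$$

*and it concentrates on the true weights and atoms at rate $N^{-1/2}$. The exact posterior is inconsistent in the sense of Proposition 2.*

## 4 Conclusion

The variational objective used for the NAM identifies both numbers of clusters, the parameters and the oracle labelling. It does so in a setting where the exact posterior keeps creating spurious clusters.

The results concern near-optimal solutions. We have not shown that coordinate ascent from a random start reaches one. The proofs also use fixed truncation levels, correctly specified kernels and positive true weights. Growing truncations, and cell types absent from some GCs, are not covered.

# Supplementary Materials

Constants $c,C>0$ may change from line to line and do not depend on $N$, which is taken large. Let $c_0$ be the smallest true weight divided by $2\max(K,L)$.

## A Auxiliary Lemmas

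**Lemma 1.** *Fix distinct Gaussian parameters $\theta_1^0,\dots,\theta_m^0$, an integer $L\ge m$, and finitely many nonnegative vectors $w^0\in\mathbb R^m$. There are $\zeta\in(0,1)$ and a bounded continuous vector function $\varphi$, with first coordinate $1$, such that $\tau(\theta)=\int\varphi f_\theta$ is smooth and has the following properties.*

*(i) The vectors $\tau(\theta_l^0)$ and the columns of the Jacobians $\dot\tau(\theta_l^0)$, $l\le m$, are jointly linearly independent.*

*(ii) Let $\varepsilon$ be small, and let $G$ be a nonnegative measure with at most $L$ atoms. Suppose $|\int\tau\,dG-\sum_lw_l^0\tau(\theta_l^0)|\le\varepsilon$. Then the $G$-mass of the $\varepsilon^\zeta$-ball about each $\theta_l^0$ is within $\varepsilon^\zeta$ of $w_l^0$. The mass outside these balls is at most $\varepsilon^\zeta$.*

*Proof.* Take the constant $1$ and the functions $y^ae^{-|y|^2/2}$ for multi-indices $|a|\le2k$, with $k$ large.

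(i) Polynomial multiples of distinct Gaussian densities are linearly independent, as one sees by comparing growth along a generic line. Hence the densities $f_{\theta^0_l}$ and their first parameter derivatives are linearly independent. The functions $y^ae^{-|y|^2/2}$ are complete in $L^2$, so finitely many of them separate this finite-dimensional span.

(ii) For $\theta=(\mu,\Lambda)$, the function $e^{-|y|^2/2}f_\theta(y)$ is a smooth positive multiple $c(\theta)$ of a Gaussian density. That density has covariance $\tilde\Sigma=(\Lambda+I)^{-1}$ and mean $\tilde\mu=\tilde\Sigma\Lambda\mu$. The map $\theta\mapsto\tilde\theta=(\tilde\mu,\tilde\Sigma)$ is a diffeomorphism onto its image.

The nonconstant coordinates of $\int\tau\,dG$ are thus the moments of a Gaussian mixture with weights $\tilde w_l=w_lc(\theta_l)$. These moments are polynomials in $(\tilde w,\tilde\theta)$. Enlarge their domain to all $\tilde w\ge0$ and $\tilde\Sigma\succeq0$.

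By Hilbert's basis theorem, for large $k$, matching the target moments of order below $2k$ implies matching all of them. The two mixtures are then equal, by moment determinacy. Degenerate components must have zero weight, and linear independence gives equality of the mixing measures.

Let $\Psi$ be the sum of two terms. The first is $\sum_l\tilde w_l\min\{1,\min_h|\tilde\theta_l-\tilde\theta_h^0|\}$. The second is the sum of the absolute errors in the weights of small fixed disjoint balls about the $\tilde\theta_h^0$. Let $\Omega(\varepsilon)$ be the supremum of $\Psi$ over $L$-term mixtures whose moments up to order $2k$ are within $\varepsilon$ of the target.

Along any sequence of such mixtures with $\varepsilon\to0$, the quantities $\tilde w_l(1+|\tilde\mu_l|^{2k}+\|\tilde\Sigma_l\|^k)$ are bounded. Components whose parameters diverge therefore contribute $o(1)$ to all moments of order below $2k$. Passing to subsequences and applying the previous paragraph gives $\Omega(\varepsilon)\to0$.

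The function $\Omega$ is semialgebraic by the Tarski–Seidenberg theorem. A semialgebraic function that tends to zero at zero is $O(\varepsilon^{\zeta'})$ for some $\zeta'\in(0,1]$ (Bochnak et al., 1998, Section 2.6). By Markov's inequality, the weight within distance $\varepsilon^{\zeta'/2}$ of $\tilde\theta_l^0$ equals its target up to $O(\varepsilon^{\zeta'/2})$.

Near these points, the inverse change of variables and $1/c(\theta)$ are Lipschitz, so the same holds for $G$. The constant coordinate fixes the total mass of $G$ up to $\varepsilon$, which bounds the remaining mass. Take $\zeta<\zeta'/2$. ∎

**Lemma 2.** *For each compact set $\mathcal K$ of Gaussian parameters there is $\nu\in(0,1)$ with the following property. Let $f=f_\theta$ with $\theta\in\mathcal K$, and let $g$ be a mixture with atoms in $\mathcal K$. Let $p_W=p'+(a-W)f+Wg$ be a density, with $p'\ge0$, $W>0$ and $a-W\ge c_0$. Then, for $W'\in[0,a]$, the squared Hellinger distance between $p_W$ and $p_{W'}$ is at most $C(W-W')^2W^{\nu-1}$.*

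*Proof.* The squared distance is at most $2(W-W')^2\int(f^2+g^2)/p_W$. We have $p_W\ge c_0f$ and $p_W\ge(c_0f)^\nu(Wg)^{1-\nu}$. For small $\nu$, the Gaussian integral $\int f_{\theta'}^{1+\nu}f_\theta^{-\nu}$ is bounded on $\mathcal K^2$. By convexity, $\int g^{1+\nu}f^{-\nu}$ is bounded too. ∎

**Lemma 3.** *Let $w$ be a stick-breaking vector of length $L$ with concentration $\beta$, and let $\lambda\le L$. On $\{w_\lambda\ge c_0\}$, the law of $(w_l)_{l\ne\lambda}$ is bounded by*

$$C\beta^{\lambda-1}\,dw_1\cdots dw_{\lambda-1}\otimes Q_\beta .$$

*Here Lebesgue measure is taken on $[0,1]$, and $Q_\beta$ is a probability law for $(w_l)_{l>\lambda}$. If $\lambda<L$, then $Q_\beta(\sum_{l>\lambda}w_l\le t)=t^\beta$.*

*Proof.* Put $W_l=\sum_{i>l}w_i$. For $\lambda<L$, the vector $(w_1,\dots,w_{\lambda-1},W_\lambda)$ has density $\beta^{\lambda-1}\cdot\beta W_\lambda^{\beta-1}/\prod_{l<\lambda}W_l$. It is independent of $(w_l/W_\lambda)_{l>\lambda}$. For $\lambda=L$, the density of $(w_l)_{l<L}$ is $\beta^{L-1}W_{L-1}^\beta/\prod_{l<L}W_l$. In both cases, each factor in the denominator is at least $w_\lambda$. ∎

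## B Bounds on Prior Predictive Probabilities

### B.1 A Change of Measure

Apply Lemma 1 to the true $y$-atoms and the vectors $\omega_h^0$, obtaining $\varphi^y$ and $\tau^y$. Define

$$t_k=\sum_l\omega_{lk}\tau^y(\theta^y_l),\qquad t_h^0=\sum_l\omega^0_{lh}\tau^y(\theta_l^{y0}),\qquad \mathcal T=\{t_h^0:h\le K_0\}.$$

Call the elements of $\mathcal T$ *classes*. Two true GCs share a class exactly when they share $\omega^0$. Within a class, their $x$-atoms are distinct.

Apply Lemma 1 also to the distinct true $x$-atoms, with one weight vector per class, obtaining $\varphi^x$ and $\tau^x$. Use a common $\zeta$, and set $\gamma=\zeta/6$ and $T_\chi=\sum_{h:t_h^0=\chi}\pi_h^0\tau^x(\theta_h^{x0})$.

Let $Y_j=n_j^{-1}\sum_i\varphi^y(y_{ji})$, and let $\chi_j$ be the class nearest to $Y_j$. For fixed $R\ge1$, let $\mathcal G$ be the event that, for all $j$ and $\chi$,

$$
\begin{gathered}
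|Y_j-\chi_j|\le\frac{\log N}{\sqrt n},\qquad
\Big|\frac1J\sum_{j:\chi_j=\chi}\varphi^x(x_j)-T_\chi\Big|\le\frac R{\sqrt J},\\
\Big|\frac1J\sum_{j:\chi_j=\chi}\varphi^x(x_j)\otimes(Y_j-\chi)\Big|\le\frac R{\sqrt N}.
\end{gathered}
$$

By Hoeffding's inequality, the $\chi_j$ are the true classes with $P_0$-probability tending to one. Chebyshev's inequality then gives $P_0(\mathcal G)\ge1-C/R^2-o(1)$. From now on, constants may depend on $R$.

Let $\mathbb P$ be the joint law of $(\eta,S,M,z)$ under the Bayesian model. For an event $B$, put $Z(B)=m(z)\Pi(B\mid z)/p_0(z)$. Then

$$\mathbb E_0[1_{\mathcal G}Z(B)]=\mathbb P(\mathcal G\cap B).\tag{1}$$

Call a sequence of events $B$ **null** if $\mathbb P(\mathcal G\cap B)=o(Z_N)$ for every fixed $R$.

Define $\Phi_k=J^{-1}\sum_{j:S_j=k}\varphi^x(x_j)$ and

$$U=\sqrt J\max_k|\Phi_k-\pi_k\tau^x(\theta_k^x)|+\sqrt N\max_k\Big|\frac1J\sum_{j:S_j=k}\varphi^x(x_j)\otimes(Y_j-t_k)\Big| .$$

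Hoeffding's inequality, applied conditionally on $(S,x)$ for the second term, gives

$$\mathbb P(U\ge s\mid\eta)\le Ce^{-cs^2}.\tag{2}$$

Let $\mathcal E$ be the event on which the following hold:

- $U\le\log N$, and $|Y_j-t_{S_j}|\le n^{-1/2}\log N$ for all $j$.
- Every slot with $\pi_k\ge(\log N)^2/J$ is occupied.
- Every pair $(k,l)$ with $\pi_k,\omega_{lk}\ge c_0$ receives at least $cN$ observations.

Its complement has probability at most $e^{-c(\log N)^2}$, so it is null.

Let $\chi(k)$ be the class nearest to $t_k$. On $\mathcal G\cap\mathcal E$ we have $\chi_j=\chi(S_j)$. Consequently, for all $\chi$,

$$\Big|\sum_{k:\chi(k)=\chi}\pi_k\tau^x(\theta_k^x)-T_\chi\Big|\le \frac{C(R+U)}{\sqrt J},\tag{3}$$

$$\Big|\sum_{k:\chi(k)=\chi}\Phi_k\otimes(t_k-\chi)\Big|\le \frac{C(R+U)}{\sqrt N},\tag{4}$$

$$|t_k-\chi(k)|\le2n^{-1/2}\log N\quad\text{for every occupied }k.\tag{5}$$

### B.2 A Volume Bound

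Fix a small $r>0$. A *configuration* consists of a map $\chi:[K]\to\mathcal T$, an injection $\kappa:[K_0]\to[K]$ with $\chi(\kappa(h))=t_h^0$, and injections $\lambda_h:[L_0]\to[L]$ for $h\le K_0$. A parameter *fits* it if, for all $h$ and $l$,

$$\pi_{\kappa(h)}\ge c_0,\quad\omega_{\lambda_h(l),\kappa(h)}\ge c_0,\quad|\theta^x_{\kappa(h)}-\theta_h^{x0}|\le r,\quad|\theta^y_{\lambda_h(l)}-\theta_l^{y0}|\le r .$$

On $\mathcal G\cap\mathcal E$, the parameter fits some configuration whose map $\chi(\cdot)$ is the one in (3)–(5). Indeed, (3), Lemma 1(ii) and the pigeonhole principle give $\kappa$. Those slots are occupied, so (5) gives the $\lambda_h$ in the same way. There are finitely many configurations.

For a fixed configuration, the *upper free coordinates* are the $\theta^x_{\kappa(h)}$ and $\pi_{\kappa(h)}$. The *lower free coordinates* are the $\theta^y_{\lambda_1(l)}$ and $\omega_{\lambda_h(l),\kappa(h)}$. In each weight vector we omit the selected weight of largest index, which the other weights determine. This leaves $D_x$ upper and $D_y$ lower free coordinates. The remaining atoms, the unselected weights, $\alpha$ and $\beta$ are *nuisance coordinates*.

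**Lemma 4.** *Let $r$ be small enough. Consider two parameters that fit the same configuration and have the same nuisance coordinates.*

*(i) If the left side of (3) is at most $\varepsilon$ for both, their upper free coordinates differ by at most $C\varepsilon$.*

*(ii) Fix bounded vectors $\Phi_k$ with nonnegative first coordinates, such that $\Phi_{\kappa(h)}=\pi_h^*\tau^x(\theta_h^{x0})+O(r)$ for some $\pi_h^*\in[c_0,1]$. If the left side of (4) is at most $\varepsilon$ for both parameters, their lower free coordinates differ by at most $C\varepsilon$.*

*Proof.* Write $\delta$ for differences between the two parameters, and $e$ for the norm of the difference in the relevant free coordinates.

(i) For each class,

$$\sum_{h:t^0_h=\chi}\big\{\delta\pi_{\kappa(h)}\,\tau^x(\theta_h^{x0})+\pi_{\kappa(h)}\dot\tau^x(\theta_h^{x0})\,\delta\theta^x_{\kappa(h)}\big\}=O(\varepsilon+re).$$

Lemma 1(i) gives $e\le C(\varepsilon+re)$, and hence $e\le C\varepsilon$.

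(ii) For each slot $k$,

$$\delta t_k=\sum_{l}a_{lk}\tau^y(\theta_l^{y0})+\sum_l\omega_{\lambda_1(l),k}\,\dot\tau^y(\theta_l^{y0})\,\delta\theta^y_{\lambda_1(l)}+O(re).$$

Here $a_{l,\kappa(h)}=\delta\omega_{\lambda_h(l),\kappa(h)}$, and $a_{lk}=0$ for unselected $k$. Substitute this into (4) and apply Lemma 1(i) for $\tau^y$. For every $l$ and $\chi$, both

$$\sum_{h:t_h^0=\chi}a_{l,\kappa(h)}\Phi_{\kappa(h)}\qquad\text{and}\qquad\Big(\sum_{k:\chi(k)=\chi}\omega_{\lambda_1(l),k}\Phi_k\Big)\otimes\delta\theta^y_{\lambda_1(l)}$$

are $O(\varepsilon+re)$. In the first expression, the $\Phi_{\kappa(h)}$ are uniformly linearly independent. In the second, for $\chi=t_1^0$, the bracket has first coordinate at least $c_0^2/2$. Again $e\le C(\varepsilon+re)$. ∎

The base densities are bounded near the true atoms. By Lemma 3, the prior on a configuration is therefore at most $C$ times Lebesgue measure on the free coordinates, multiplied by a finite measure $\mu$ on the nuisance coordinates. The measure $\mu$ is the product of the following factors:

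- the gamma priors, with the powers of $\alpha$ and $\beta$ from Lemma 3;
- Lebesgue measure for each unselected weight that precedes the last selected slot of its vector;
- the tail laws from Lemma 3;
- the prior for the nuisance atoms and for the vectors $\omega_k$ of unselected GCs.

Under $\mathbb P$, the variables $(\beta,\omega,\theta^y)$ are independent of $(\alpha,\pi,\theta^x,S,x)$, and the latter determine the $\Phi_k$. Condition on the latter and apply Lemma 4(ii). Then integrate them out using Lemma 4(i). If $B$ restricts the nuisance coordinates of one level only, this gives

$$\mathbb P(\mathcal G\cap\mathcal E\cap\{\text{configuration}\}\cap B)\le C(\log N)^{D}J^{-D_x/2}N^{-D_y/2}\mu(B),\tag{6}$$

where $D=D_x+D_y$. Such an event is thus null whenever $\mu(B)$ decays faster than every power of $\log N$.

### B.3 The Dominant Configuration

Put $W_0=\sum_{k>K_0}\pi_k$ and, for $k\in[K_0]$, put $W_k=\sum_{l>L_0}\omega_{lk}$ and $X_k=1-u_{L_0k}$. Let $\mathcal R$ be the event that, for some relabelling of the true clusters, the following hold.

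**(R1)** For all $j$, $S_j\le K_0$ and $t^0_{S_j}=\chi_j$. Every pair in $[K_0]\times[L_0]$ receives at least $cN$ observations.

**(R2)** For $k\le K_0$ and $l\le L_0$, the parameters $\pi_k,\theta_k^x,\omega_{lk},\theta_l^y$ are within $r/2$ of their true values. Also $W_0\le J^{-1/2}$ and $W_k\le N^{-2\gamma}$.

**Lemma 5.** *The complement of $\mathcal R$ is null.*

*Proof.* Work on $\mathcal G\cap\mathcal E$ with a fixed configuration. We exclude four cases using (6) and (A3).

*Case 1: an unselected slot $k$ is occupied.* Put $\varepsilon=2n^{-1/2}\log N$. By (5) and Lemma 1(ii), there are $h$ and $I\subset[L]$ with

$$\Big|\sum_{l\in I}\omega_{lk}-\omega^0_{1h}\Big|\le\varepsilon^\zeta .$$

Since $L_0\ge2$, both $I$ and its complement contain a weight of at least $c_0$. Apply Lemma 3 with $\lambda$ the later of these two slots. Given the other coordinates, the earlier weight lies in an interval of length $2\varepsilon^\zeta$. Hence $\mu(B)\le C\varepsilon^\zeta$.

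*Case 2: only selected slots are occupied, but $\kappa([K_0])\ne[K_0]$.* Some empty slot precedes a selected one and has weight at most $(\log N)^2/J$. Hence $\mu(B)\le C(\log N)^2/J$.

Outside these cases, $W_0\le K(\log N)^2/J$ and $\Phi_k=0$ for $k>K_0$. The $\Phi_{\kappa(h)}$ within a class are uniformly linearly independent, so (4) gives

$$|t_{\kappa(h)}-t_h^0|\le C(R+U)/\sqrt N\le N^{-1/3}.\tag{7}$$

By Lemma 1(ii), each selected GC puts mass at most $N^{-2\gamma}$ outside the $N^{-2\gamma}$-balls about the true $y$-atoms.

*Case 3: an atom with index outside $\lambda_1([L_0])$ lies in one of those balls.* This is a nuisance atom, so $\mu(B)\le CN^{-2\gamma}$.

Otherwise all the $\lambda_h$ coincide. The unselected atoms then have total weight at most $N^{-2\gamma}$ in every selected GC.

*Case 4: $\lambda_1([L_0])\ne[L_0]$.* One of these small weights precedes a selected weight. Hence $\mu(B)\le CN^{-2\gamma}$.

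In the remaining situation, $\kappa$ and $\lambda_1$ are permutations of $[K_0]$ and $[L_0]$. Lemma 1(ii), applied to (3) and (7), gives the closeness in (R2). The event $\mathcal E$ gives the counts in (R1). ∎

There are finitely many relabellings, so we treat the identity. Let $\mathcal A$ be the set of parameters satisfying (R2) with $r$ in place of $r/2$ and $\gamma$ in place of $2\gamma$. For small $r$, its main weights are at least $c_0$, and the sets for different relabellings are disjoint. On $\mathcal A$ we have $c_0X_k\le W_k\le X_k$. Define

$$\Delta=\sqrt J\max_\chi\Big|\sum_{k\le K_0:\,t_k^0=\chi}\pi_k\tau^x(\theta_k^x)-T_\chi\Big|+\sqrt N\max_{k\le K_0}|t_k-t_k^0| .$$

On $\mathcal G\cap\mathcal E\cap\mathcal R$, (3) and (7) give $\Delta\le C(R+U)$. By (2), for every parameter set $B$,

$$\mathbb P(\mathcal G\cap\mathcal E\cap\mathcal R\cap B)\le C\int_{\mathcal A\cap B}e^{-c\Delta^2}d\Pi .\tag{8}$$

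Apply Lemma 4 with $\Phi_k=\tau^x(\theta_k^{x0})$ for $k\le K_0$ and $\Phi_k=0$ otherwise. For $s\ge1$ and any nuisance set $B$, it gives

$$\Pi(\mathcal A\cap B\cap\{\Delta\le s\})\le Cs^DJ^{-D_x/2}N^{-D_y/2}\,\mu(B\cap\mathcal W),\tag{9}$$

where $\mathcal W=\{W_0\le J^{-1/2},\ \max_{k\in[K_0]}W_k\le N^{-\gamma}\}$. By Lemma 3,

$$\mu(\mathcal W)\le C\int_0^\infty\alpha^{a_\alpha+K_0-2}J^{-\alpha/2}d\alpha\int_0^\infty\beta^{a_\beta+K_0(L_0-1)-1}N^{-\gamma K_0\beta}d\beta .\tag{10}$$

The right side has the order of the logarithmic factors in $Z_N$.

**Lemma 6.** *We have $\mathbb P(\mathcal G)\le CZ_N$. Moreover:*

*(i) $\mathcal R\cap\{\Delta>A_N\}$ is null whenever $A_N\to\infty$.*

*(ii) For compact $\mathcal K$, $\mathbb P(\mathcal G\cap\{\theta_l^y\notin\mathcal K\text{ for some }l>L_0\})\le\{CH^y(\mathcal K^c)+o(1)\}Z_N$, with $C$ independent of $\mathcal K$.*

*(iii) $\{N^{-\delta_N}\le NX_k\le N^{\delta_N}\}$ is null whenever $\delta_N\to0$.*

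*Proof.* Use Lemma 5, and sum (8) and (9) over the shells $s-1\le\Delta<s$. With (10), this gives the first claim, (i) and (ii).

In (iii), $\log W_k$ is confined to an interval of length $2\delta_N\log N+C$. On $\mathcal W$, its density under $Q_\beta$ is at most $\beta N^{-\gamma\beta}$. The additional factor $\beta$ in (10) contributes $O(1/\log N)$. The resulting bound is $C(\delta_N+1/\log N)Z_N+o(Z_N)$. ∎

### B.4 The Data Cannot Locate the Redundant Weight

**Lemma 7.** *Fix $k\le K_0$ and $\delta\in(0,1)$, and put $s=-\log X_k$. For every statistic $\hat s=\hat s(z)$, the following event is null:*

$$B=\big\{NX_k\ge N^\delta,\ |s-\hat s|\le(NX_k)^{-1/2}\log N\big\}.$$

*Proof.* Fix a compact $\mathcal K$ containing the $r$-balls about the true $y$-atoms. We may restrict to $\mathcal E\cap\mathcal R$ and to $\beta\le(\log N)^2$, since the complements are null. By Lemma 6(ii), we may also assume that all $y$-atoms lie in $\mathcal K$, at a cost of $\{CH^y(\mathcal K^c)+o(1)\}Z_N$.

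Take $\nu$ from Lemma 2, and put $\varepsilon=\min(\delta,\gamma\nu)/4$. Cover $[\gamma\log N,(1-\delta)\log N]$ by consecutive intervals $I$ such that

$$|I|\asymp N^\varepsilon(Ne^{-s})^{-1/2}\qquad(s\in I).$$

This is possible because these lengths are $O(N^{-\varepsilon})$. A *fibre* is obtained by letting $s$ range over one such $I$ while all other sticks, atoms and concentrations stay fixed.

Along a fibre, the weights change by $O(X_k|I|)=o(N^{-1/2})$. On $\mathcal G\cap\mathcal E\cap\mathcal R$ we have $\Delta\le C\log N$. So every relevant fibre lies entirely in $\mathcal A\cap\{\Delta\le C'\log N\}$. By (9) and (10), the fibres contained in this set have total prior mass at most $C(\log N)^DZ_N$.

Fix one such fibre. The laws of $S$ and $x$ are constant along it. Conditionally on $S$, at most $N$ independent observations change their law. By Lemma 2, any two data laws on the fibre are within total variation distance

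$$C\big(N|I|^2X_k^{1+\nu}\big)^{1/2}\le CN^{\varepsilon-\gamma\nu/2}\le CN^{-\varepsilon}.$$

The conditional prior density of $s$ is proportional to $e^{-\beta s}$, so it varies by at most a factor of two on $I$.

Replace the data law on the fibre by its value at one fixed point. Then $\hat s$ is independent of $s$, and $B$ has conditional probability at most $CN^{-\varepsilon}\log N$. The replacement changes this probability by at most $CN^{-\varepsilon}$. Integrating over fibres gives

$$\mathbb P(\mathcal G\cap B)\le\big\{CN^{-\varepsilon}(\log N)^{D+1}+CH^y(\mathcal K^c)+o(1)\big\}Z_N .$$

Let $N\to\infty$, and then enlarge $\mathcal K$. ∎

## C Proofs of the Main Results

### C.1 Proof of Proposition 1

By (1) and Lemma 6, $m(z)/p_0(z)=O_P(Z_N)$. It remains to bound the optimal ELBO from below.

Any product distribution may be used for this purpose. One sweep of coordinate updates maps it into $\mathcal Q$, by conjugacy, without decreasing the ELBO. The trial distribution may also depend on the true classes $\chi^0=(t^0_{S_j^0})_j$.

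For the labels, take the conditional law of $(S^0,M^0)$ given $(z,\chi^0)$. It is a product measure, because GCs in the same class have the same $\omega^0$. For the upper-level parameters, take independent factors as follows:

- $\alpha$ is uniform on $[1/\log J,2/\log J]$.
- The $v_k$ with $k<K_0$ and the $\theta_k^x$ with $k\le K_0$ are uniform on balls of radius $J^{-1/2}$ about their true values.
- $-\log(1-v_{K_0})-\log J$ is exponential with rate $1/\log J$.
- Later sticks are $\mathrm{Beta}(1,1/\log J)$, and later atoms follow the prior.

Use the same construction at the lower level, with $N$ in place of $J$, for each $k\le K_0$. The sticks $u_{lk}$ with $k>K_0$ are $\mathrm{Beta}(1,1/\log N)$.

We compute $\mathrm{KL}\{q(\eta)\|\Pi\}$ term by term, up to $O(1)$. The factor for $\alpha$ contributes $a_\alpha\log\log J$. Each $v_k$ with $k<K_0$ contributes $\frac12\log J+\log\log J$, and each localized $x$-atom contributes $\frac{d_x}2\log J$. The remaining sticks contribute $O(1)$, because $\alpha\log J\in[1,2]$. The lower level is analogous, so

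$$\mathrm{KL}\{q(\eta)\|\Pi\}=-\log Z_N+O(1).$$

Let $V_\eta$ be the complete-data log likelihood ratio of $\eta$ against the truth, evaluated at $(z,S^0,M^0)$. Then

$$\mathrm{ELBO}(q)=\log p_0(z)+\log p_0(\chi^0\mid z)+\int\mathbb E_0[V_\eta\mid z,\chi^0]\,dq(\eta)-\mathrm{KL}\{q(\eta)\|\Pi\}.$$

The second term is $o_P(1)$, because the classes can be recovered from $z$ with probability tending to one.

On the support of $q(\eta)$, the redundant weights are $O(1/J)$ and $O(1/N)$ at the two levels. Thus $V_\eta$ is a sum of two parts. The first has $J$ independent terms, each with mean and second moment $O(1/J)$. Given $S^0$, the second has $N$ independent terms, each with mean and second moment $O(1/N)$. Hence $\mathbb E_0|V_\eta|\le C$ uniformly, and the integral is $O_P(1)$. ∎

Combining (1) with Proposition 1 shows that $\Pi(B\mid z)\to0$ for every null $B$. The data-processing inequality gives

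$$\hat q(B)\log\frac1{\Pi(B\mid z)}\le\mathrm{KL}\{\hat q\,\|\,\Pi(\cdot\mid z)\}+\log2 .\tag{11}$$

Therefore **every null event has $\hat q$-probability tending to zero.**

### C.2 Proof of Theorem 1

Replace the factors for $u_{L_0k}$, $k\le K_0$, by their coordinate-wise optima, and call the result $q'$. Then

$$\mathrm{KL}(\hat q\|q')=\mathrm{ELBO}(q')-\mathrm{ELBO}(\hat q)=O_P(1).$$

By the inequality used in (11), events of vanishing $q'$-probability have vanishing $\hat q$-probability. All other factors are unchanged. We may therefore assume that $\hat q=q'$. Under this distribution $X_k\sim\mathrm{Beta}(b,A)$, where

$$A=1+\sum_{j,i}\rho_{jk}\xi_{jiL_0},\qquad b=\mathbb E_{\hat q}\beta+\sum_{j,i}\rho_{jk}\sum_{l>L_0}\xi_{jil}.$$

Lemma 5 gives $\hat q(\mathcal R)\to1$. With probability tending to one, (R1) then implies $A\asymp N$, and (R2) implies $b\le A$.

**Part (a).** We first show that $P_0(b\ge N^\delta)\to0$ for every $\delta\in(0,1)$. Suppose $b\ge N^\delta$, and let $\psi$ be the digamma function. Under $\hat q$, the variable $s=-\log X_k$ has mean

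$$\hat s=\psi(A+b)-\psi(b)=\log(N/b)+O(1)$$

and variance at most $\psi'(b)\le2/b$. By Chebyshev's inequality, $|s-\hat s|\le(\log N/b)^{1/2}$ with $\hat q$-probability tending to one. In that case $NX_k\asymp b$, so the event of Lemma 7 holds with $\delta/2$ in place of $\delta$. That event is null, which proves the claim.

Now let $A_N\to\infty$ be arbitrary. Choose $\delta_N\to0$ so slowly that

$$P_0(b\ge N^{\delta_N/2})\to0,\qquad\delta_NA_N\to\infty,\qquad\delta_N\log N\to\infty .$$

Suppose $A_N/\log N\le b\le N^{\delta_N/2}$. Markov's inequality gives $\hat q(NX_k>N^{\delta_N})\le CN^{-\delta_N/2}$. The beta density gives

$$\hat q(X_k\le t)\le\frac{t^b\,\Gamma(A+b)}{\Gamma(A)\Gamma(b+1)}\le2\{(A+b)t\}^b .$$

Hence $\hat q(NX_k<N^{-\delta_N})\le2e^{-\delta_NA_N/2}\to0$. The null event of Lemma 6(iii) would then have $\hat q$-probability tending to one. It follows that $P_0(b\ge A_N/\log N)\to0$, that is,

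$$b=O_P(1/\log N).\tag{12}$$

This bounds $\mathbb E_{\hat q}\beta$. Writing $b_k$ for the value of $b$ at slot $k$, a union bound gives

$$\hat q(\text{some }M_{ji}>L_0)\le\hat q(\text{some }S_j>K_0)+\sum_{k\le K_0}b_k\to0 .$$

Together with (R1), this proves (a).

**Part (b).** We first show that $\hat q$ concentrates on one relabelling. Suppose $m$ independent labels form a permutation with probability at least $1-\varepsilon$. The most likely permutation has probability at least $(1-\varepsilon)/m!$. Changing exactly one of its entries produces a non-permutation. By independence, each entry differs from that permutation with probability at most $m!\,\varepsilon/(1-\varepsilon)$.

Apply this first to the true atoms matched by $\theta_1^y,\dots,\theta_{L_0}^y$. Then apply it to the true GCs matched by the independent blocks $(\theta_k^x,\omega_k)$, $k\le K_0$.

On $\mathcal A$, the expansions in Lemma 4 also compare $\eta$ with the truth, with an additional lower-level error $O(\max_{k\in[K_0]}W_k)$. They bound the two errors in (b) by

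$$C\Delta/\sqrt J\qquad\text{and}\qquad C\Big(\Delta/\sqrt N+\max_{k\in[K_0]}W_k\Big).$$

By (12) and Markov's inequality, $\hat q(W_k>1/N)\le Cb_k\to0$. Lemma 6(i) completes the proof of (b).

**Part (c).** Let $\mathcal A'$ be the subset of $\mathcal A$ on which $\Delta\le\log N$ and $W_k\le1/N$ for all $k\in[K_0]$. Its $\hat q$-probability tends to one.

For $\eta\in\mathcal A'$, the preceding error bounds and tensorization of the Hellinger distance apply to a single group. They show that the joint law of its labels and data is within total variation distance $CJ^{-1/2}\log N$ of the true law. Hence

$$d_j(\eta)=\|p_\eta(\cdot\mid z_j)-p_0(\cdot\mid z_j)\|_{TV}$$

has expectation $o(1)$ given $\eta$. The $d_j$ are conditionally independent and bounded. For fixed $\varepsilon>0$, Hoeffding's inequality bounds the $\mathbb P$-probability of $\mathcal A'\cap\{J^{-1}\sum_jd_j>\varepsilon\}$ by $e^{-cJ}$. This event is null, so $\mathbb E_{\hat q}J^{-1}\sum_jd_j\to0$.

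The chain rule for KL divergence and Proposition 1 give

$$\mathbb E_{\hat q}\sum_j\mathrm{KL}\{\hat q_j\,\|\,p_\eta(\cdot\mid z_j)\}=O_P(1).$$

Pinsker's inequality and the triangle inequality prove the first assertion. If the $\omega_k^0$ are distinct, the class determines the GC. Then (R1) and recovery of the true classes give $\hat q(S=S^0)\to1$.

**Part (d).** By (a), the probabilities $\rho_{jk}$ with $k>K_0$ and $\xi_{jil}$ with $l>L_0$ tend to zero uniformly. These slots are therefore never maximizers.

Since $p_0(\chi^0\mid z)\to1$, the oracle laws are uniformly close to the product laws used in Section C.1. Fix a true GC or OC. Under the stated condition, a positive fraction of groups contains a label for which that cluster wins by a fixed margin in oracle probability. By (c), the variational probabilities are within less than half that margin for all but $o_P(J)$ groups. So every true cluster appears among the reported labels. ∎

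### C.3 Proof of Proposition 2

The assertion about GCs follows from Lemma 5. For the OCs, fix $\varepsilon>0$ and a compact $\mathcal K$ as in Lemma 7. Choose $\delta>0$ with $(1-2\delta)(1+\nu)>1$. Let $B$ be the parameter set on which:

- the sticks before the last true slot and the main atoms are within $\varepsilon/\sqrt J$ of their true values at the upper level, and within $\varepsilon/\sqrt N$ at the lower level;
- $1-v_{K_0}\le\varepsilon/J$;
- $N^{\delta-1}\le X_k\le N^{2\delta-1}$ for every $k\le K_0$;
- all redundant $y$-atoms lie in $\mathcal K$.

Restricting to $\alpha\log J\in[1,2]$ and $\beta\log N\in[1,2]$ shows that $\Pi(B)\ge c_\varepsilon Z_N$.

For $\eta\in B$, setting every $X_k$ to zero changes the data law by $o(1)$ in total variation, by Lemma 2. Setting $v_{K_0}=1$ changes it by at most $\varepsilon$. The resulting law is within $C\varepsilon$ of $P_0$, by the complete-data Hellinger bound.

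The density $m_B=\int p_\eta\,\Pi(d\eta\mid B)$ is therefore within $C\varepsilon+o(1)$ of $p_0$. It follows that $P_0(m_B<p_0/2)\le C\varepsilon+o(1)$. Since $Z(B)=\Pi(B)m_B/p_0$, Proposition 1 gives $\Pi(B\mid z)\ge c'_\varepsilon$ with probability at least $1-C\varepsilon-o(1)$.

Given $\eta\in B$, the probability that at most $L_0$ OCs are occupied is at most $Ce^{-cJ}+Ce^{-cN^\delta}$. The intersection of $B$ with that event is therefore null. ∎

### C.4 Proof of Proposition 3

Set $J=K=K_0=1$, and delete $x$, $\alpha$ and all upper-level statements. Take

$$\Phi_1=1,\qquad U=\sqrt N|Y_1-t_1|,\qquad\mathcal G=\{|Y_1-t_1^0|\le R/\sqrt N\},$$

$$Z_N=N^{-(L_0d_y+L_0-1)/2}(\log N)^{-(a_\beta+L_0-1)} .$$

Inequality (7) now follows directly on $\mathcal G\cap\mathcal E$. Cases 1 and 2 of Lemma 5 do not arise, and Case 1 was the only use of $L_0\ge2$. Assumption (A3) served only to control the group level, and is replaced by $N\to\infty$.

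The lower-level arguments in Lemmas 4–7, Section C.1, parts (a) and (b) of Section C.2, and Section C.3 then apply unchanged. ∎
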